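\documentstyle[preprint,aps]{revtex}
\tighten
\begin{document}
\draft

\title{Shell corrections for $^4$He droplets in density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shell correction to the energy of a large Bose droplet is derived in closed form for finite-range density functionals of the Orsay-Trento type. The uniform liquid and its planar surface are assumed to be stable, and the leading complex poles $\pm q+i\kappa$ of the static response function to be simple and close enough to the real axis. A liquid drop series is constructed to all orders, with a remainder smaller than the shell correction. For a droplet of radius $R$ the central density oscillates as $Re^{-\kappa R}\cos(qR+{\rm const})$, while the evaporation energy oscillates as $e^{-2\kappa R}\cos(2qR+{\rm const})$. The second amplitude is proportional to the square of the first, with a coefficient fixed by the bulk liquid and the radius. Shell oscillations persist at arbitrarily large sizes but produce no magic numbers there. For an explicit model functional all the assumptions are proved, and the amplitudes are shown to be nonzero.
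\end{abstract}

\narrowtext

\section{Introduction}

Whether a droplet of bosons can have a shell structure is an old question in the theory of liquid helium \cite{Reg}. Casas, Dalfovo, Lastri, Serra and Stringari \cite{Cas} addressed it numerically with the Orsay-Trento functional \cite{OT}, which is still the standard density functional for $^4$He \cite{Anc}. They found oscillations in the density of small droplets, and oscillating deviations of the evaporation energy from a fitted liquid drop formula. They attributed both to the roton peak of the static response function. To our knowledge this connection has remained qualitative, and no formula has been given for the amplitude, damping or phase of the shell energy.

Here we derive such a formula, with error bounds. The main difficulty is that the shell energy is smaller than every power of the inverse radius. It cannot be defined by subtracting a fixed number of liquid drop terms, and the smooth part of the energy must be controlled with exponential accuracy. Once this is done, one finds that the energy does not follow the oscillations of the central density, as was suggested in Refs.~\cite{Cas,OT}. Its frequency and its damping rate are twice as large.

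Section \ref{sec:df} specifies the functionals and the assumptions. In Sect.~\ref{sec:gs} we recall earlier work and state the result. Section \ref{sec:large} contains the proof and the consequences. In the Appendix the assumptions are verified for a model functional.

\section{Density Functional}
\label{sec:df}

With $\rho=\Phi^2$, we consider the energy
\begin{equation}
E=\int\! d{\bf r}\,\Big\{\frac{\hbar^2}{2m}(\nabla\Phi)^2+f(n_1,\dots,n_J)\Big\},
\qquad n_i=w_i*\rho^{m_i}.
\label{func}
\end{equation}
Here $f$ is a real polynomial without constant or linear terms, and the $m_i$ are positive integers. The weights $w_i$ are spherically symmetric finite signed measures of bounded support, so that delta functions are allowed.

The static functional of Ref.~\cite{Cas} has this form once its Lennard-Jones and Gaussian kernels are cut off at some finite distance. For its gradient term one writes $(1-\rho/\rho_{0s})\nabla\rho=\nabla(\rho-\rho^2/2\rho_{0s})$ and moves both derivatives onto the kernel. The backflow term vanishes at rest.

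Stationary points of $\Omega_\mu=E-\mu N$ obey the Hartree equation
\begin{equation}
G_\mu[\Phi]\equiv\Big(-\frac{\hbar^2}{2m}\nabla^2+U[\rho]-\mu\Big)\Phi=0 .
\label{hartree}
\end{equation}
The mean field $U$ at a point depends only on the density within a fixed distance $d$. We denote by $\rho_b(\mu)=\Phi_b^2$ and $P(\mu)$ the density and pressure of the uniform liquid. Its static response function $\chi$ is given by
\begin{equation}
D(k)\equiv-\chi^{-1}(k)=\frac{\hbar^2k^2}{4m}+\rho_b V_{ph}(k),
\end{equation}
where $V_{ph}$ is the Fourier transform of $\delta U/\delta\rho$. The function $D$ is even and entire. Since $V_{ph}$ is bounded in every horizontal strip of the complex plane, each strip contains finitely many zeros of $D$.

We make three assumptions.

(i) {\em Stable liquid.} The pressure vanishes at a density $\rho_0>0$, with chemical potential $\mu_0=-\hbar^2\kappa_v^2/2m<0$. At this density $D(k)>0$ for all real $k$.

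(ii) {\em Stable free surface.} At $\mu=\mu_0$, Eq.~(\ref{hartree}) has a positive planar solution $\Phi_s(z)$, with $\Phi_s(-\infty)=\sqrt{\rho_0}$, $\Phi_s(+\infty)=0$ and $\Phi_s'\in L^2$. The linearization ${\cal L}_s$ of $G_{\mu_0}$ at $\Phi_s$, acting on functions of $z$, is nonnegative. Its kernel in $L^2$ is spanned by the translation mode $\Phi_s'$.

(iii) {\em Simple leading poles.} The zeros $k_j$ of $D$ having the smallest positive imaginary part $\kappa$ are simple, and $\kappa<\kappa_v$.

A pronounced roton peak corresponds to a pair of such zeros, $\pm q+i\kappa$. We place $z=0$ at the equimolar plane of $\Phi_s^2$ and call $\sigma$ the surface tension. As shown below,
\begin{equation}
\Phi_s^2(z)/\rho_0=1+\sum_j b_je^{-ik_jz}+o(e^{\kappa z}),\qquad z\to-\infty ,
\label{ripple}
\end{equation}
which defines the ripple amplitudes $b_j$.

\section{Ground state}
\label{sec:gs}

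The idea that a free surface generates static ripples at the roton wavelength is due to Regge, and was applied to droplets by Rasetti and Regge \cite{Reg}. Monte Carlo calculations have shown structure in the density \cite{Chi}, but no magic numbers in the ground state energy \cite{Mel,Gua}. The magic sizes observed in cluster beams are explained by thresholds for bound excitations \cite{Bru}.

For classical fluids, Evans and coworkers \cite{Eva} showed that the leading poles of the structure factor govern the tails of planar profiles, as in Eq.~(\ref{ripple}), and the force between two walls. The same analysis applies to the outer tail of a drop \cite{Arc}. Oscillatory forces between fronts are also familiar in pattern formation \cite{Cou}. The curvature expansion of the energy of a drop has been worked out to second order for nonlocal functionals \cite{Blo}. For a local field theory, factorial growth of the analogous coefficients has been observed numerically \cite{Mat}. The following statement treats the curvature expansion and the ripples together.

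{\bf Theorem.} {\em Assume (i)--(iii), fix $\gamma$ with $2\kappa<\gamma<3\kappa$, and put $R=(3N/4\pi\rho_0)^{1/3}$. For all large $N$, Eq.~(\ref{hartree}) has a positive spherical solution with $N$ particles, whose profile approaches $\Phi_s(r-R)$. It is a strict local minimum of the energy among spherical states with $N$ particles. There are real coefficients $a_n$, with $a_0=\mu_0$, $a_1=3\sigma/\rho_0$ and $|a_n|\le C\,n!\,\gamma^{-n}$, such that the following holds. Define
\begin{equation}
\tilde E(N)=N\sum_{0\le n\le\gamma R}a_nR^{-n}
\label{ld}
\end{equation}
and
\begin{equation}
Z_j=b_j\exp\Big[ik_jR+i\lambda\Big(\rho_0\frac{dk_j}{d\rho_b}-\frac{k_j}{3}\Big)\Big],
\qquad \lambda=\frac{2\sigma}{\rho_0D(0)} ,
\label{Z}
\end{equation}
with bulk quantities taken at $\rho_0$. Then the energy, the evaporation energy $S(N)=E(N-1)-E(N)$ and the central density satisfy
\begin{eqnarray}
E(N)-\tilde E(N)&=&-2\pi i\rho_0R^2\sum_jD'(k_j)Z_j^2+O(Re^{-2\kappa R}),
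\label{resE}\\
S(N)-\tilde S(N)&=&-\sum_jk_jD'(k_j)Z_j^2+O(R^{-1}e^{-2\kappa R}),
\label{resS}\\
\rho(0)-\rho_b(\mu)&=&-2i\rho_0R\sum_jk_jZ_j+O(e^{-\kappa R}).
\label{resrho}
\end{eqnarray}
Here $\tilde S(N)=\tilde E(N-1)-\tilde E(N)$, and $\mu$ is the chemical potential of the droplet.}

The $a_n$ are the coefficients of the asymptotic expansion of $E/N$. They are therefore unique, and no fit is involved. The shell terms do not depend on $\gamma$.

\section{Large droplets}
\label{sec:large}

We first construct a curved surface whose ripples run inward without meeting the centre. This gives $\tilde E$. We then add the wave reflected at the centre, which gives the shell terms.

In the proof $\hbar^2/2m=1$, so that the linearization of $G_\mu$ in the uniform liquid is the operator $\Lambda$ with symbol $\Lambda(k)=2D(k)$. We fix $\alpha<\kappa$ and $\delta>0$ with
\begin{equation}
3\alpha(1-4\delta)>\gamma .
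\label{choice}
\end{equation}
Constants $C,C'>0$ are independent of the size of the droplet, and $\tilde O$ denotes a bound up to a fixed power of $R$. We write $\langle u,v\rangle=\int uv\,dz$.

\subsection{Free surface}
\label{sub:flat}

Let $H^m_c$ be the space of functions $u$ for which $e^{c\sqrt{1+z^2}}u$ lies in the Sobolev space $H^m$. The operator ${\cal L}_s$ tends to $\Lambda$ at $-\infty$ and to $-\partial_z^2+\kappa_v^2$ at $+\infty$. For $|c|<\kappa$ neither symbol vanishes on the lines ${\rm Im}\,k=\pm c$. Patching the two inverses with a partition of unity therefore inverts ${\cal L}_s:H^{m+2}_c\to H^m_c$ up to compact operators (see Ref.~\cite{Fay} for this standard method).

The index is constant in $c$, and it vanishes at $c=0$ by self-adjointness. By duality, the kernels at $c$ and $-c$ then have equal dimension. For $c\ge0$, assumption (ii) says that the first has dimension at most one and the second at least one. Both are thus spanned by $\Phi_s'$.

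Let $\theta(z)$ be a smooth step, equal to 1 for $z<-1$ and to 0 for $z>1$. It follows that $u_s=\Phi_s-\sqrt{\rho_0}\,\theta$ belongs to every $H^m_\alpha$. The $\mu$-derivative of $G_\mu[\Phi_b\theta+u_s]$ at $\mu_0$ is
\[
\dot G={\cal L}_s(\theta\, d\Phi_b/d\mu)-\Phi_s .
\]
It decays like $u_s$, and $\langle\Phi_s',\dot G\rangle=\rho_0/2\neq0$. Choose a real test function $p$ with $\langle p,\Phi_s'\rangle\ne0$. Then
\begin{equation}
{\cal B}(v,\mu')=\big({\cal L}_sv+\mu'\dot G,\ \langle p,v\rangle\big)
\label{border}
\end{equation}
is an isomorphism from $H^{m+2}_c\times{\bf C}$ to $H^m_c\times{\bf C}$ for $|c|<\kappa$. We shall use both $c=\alpha$ and $c=-\alpha$.

Next suppose that $u\in H^4_\alpha$ and that $h=\Lambda u$ is $O(e^{2\alpha z})$ at $-\infty$. Then $\hat h(k)=\int he^{ikz}dz$ is analytic for $-\alpha<{\rm Im}\,k<2\alpha$. Choose $\kappa_1\in(\kappa,2\alpha)$ so that the $k_j$ are the only zeros of $\Lambda$ with $0\le{\rm Im}\,k\le\kappa_1$. This remains true for $\mu$ near $\mu_0$, the $k_j$ being analytic in $\mu$. Moving the inverse Fourier integral of $\hat h/\Lambda$ to ${\rm Im}\,k=\kappa_1$ gives
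\begin{equation}
u(z)=\sum_jA_je^{-ik_jz}+O(e^{\kappa_1z}),\qquad A_j=\frac{i\hat h(k_j)}{\Lambda'(k_j)} ,
\label{tail}
\end{equation}
and this relation may be differentiated once. It applies to $u_s$, because by Eq.~(\ref{hartree}) $\Lambda u_s$ is at least quadratic in $u_s$ deep in the liquid. This proves Eq.~(\ref{ripple}), with $A_j=\sqrt{\rho_0}\,b_j/2$.

\subsection{Curved surface}

Let $\bar w$ be the projection of a spherical weight $w$ on one axis. For a spherical function $\phi$ one has the spherical mean formula
\begin{equation}
r\,(w*\phi)(r)=\int\bar w(dt)\,(r+t)\,\phi(|r+t|).
\label{proj}
\end{equation}
Thus convolutions, like the Laplacian, act on the odd extension of $r\phi$ exactly as in planar geometry.

We put the surface at $r=X$, set $z=r-X$ and $\epsilon=1/X$, and write
\begin{equation}
\Phi=\Phi_b(\mu)\theta(z)+\frac{u(z)}{1+\epsilon z}.
\label{ansatz}
\end{equation}
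For $u$ supported away from the centre, expansion in powers of $u$ gives
\begin{eqnarray}
\Omega_\mu[\Phi]&=&4\pi X^2\big[-P(\mu)X/3+\Sigma(u)\big],\nonumber\\
\Sigma(u)&=&\Sigma_0+2\langle s,u\rangle+\langle u,{\cal L}u\rangle+{\cal A}(u).
\label{sigma}
\end{eqnarray}
Here ${\cal L}$ is symmetric and ${\cal A}$ collects the terms of degree three and higher. Since $\Phi_b$ and 0 solve Eq.~(\ref{hartree}), $s$ vanishes outside a fixed interval $|z|\le z_0$. By Eq.~(\ref{proj}), ${\cal L}$ equals $\Lambda$ for $z<-z_0$ and $-\partial_z^2-\mu$ for $z>z_0$, for every $\epsilon$. Hence $\Sigma_0$, $s$ and ${\cal L}$ make sense on the whole line, and are analytic near $(\epsilon,\mu)=(0,\mu_0)$. Far from the surface, curvature enters only in ${\cal A}$, through powers of $1+\epsilon z$.

For a large integer $L$, let $\eta$ be a smooth cutoff with edges of fixed shape, equal to 1 for $|z|<L-1$ and to 0 for $|z|>L$. Define $\Sigma_L$ by replacing ${\cal A}(u)$ with ${\cal A}(\eta u)$. On the whole line, we solve for $u$ and $\mu$ the equations
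\begin{equation}
s+{\cal L}u+{\textstyle\frac12}\eta{\cal A}'(\eta u)=0,\qquad\langle p,u-u_s\rangle=0 .
\label{cut}
\end{equation}

We allow $\epsilon$ to be {\em complex}, with $|\epsilon|\le(1-\delta)/L$. On $|z|\le L+d$ the factors $(1+\epsilon z)^{\pm1}$ are then analytic and uniformly bounded, and they differ from 1 by at most $C(1+|z|)/L$. The growth in $z$ is absorbed by one factor $u_s$. At $(u_s,\mu_0)$ the residual of Eq.~(\ref{cut}) is therefore $O(1/L)$ in $H^2_\alpha$, and the linearization is ${\cal B}+O(1/L)$. The second derivatives are uniformly bounded. The contraction principle gives a locally unique solution $(u_L,\mu_L)$, analytic in $\epsilon$ and real for real $\epsilon$, with
\begin{equation}
\|u_L-u_s\|_{H^4_\alpha}+|\mu_L-\mu_0|\le C/L .
\label{close}
\end{equation}

Now insert $(u_L,\mu_L)$ into the equations for $L+1$. The residual is supported within a fixed distance of $|z|=L$ and is at least quadratic in $u_L$. It has size $e^{-2\alpha L}$, so its norm in $H^2_{-\alpha}$ is $O(e^{-3\alpha L})$. The linearization, averaged along the segment joining the two solutions, is ${\cal B}+O(1/L)$ for the weight $-\alpha$ as well. Hence
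\begin{equation}
\|u_{L+1}-u_L\|_{H^4_{-\alpha}}+|\mu_{L+1}-\mu_L|\le Ce^{-3\alpha L}.
\label{step}
\end{equation}
The same argument with $c=0$ gives the bound $Ce^{-2\alpha L}$ in $H^4_0$.

At the solution we define
\begin{eqnarray}
\Omega_L&=&4\pi X^2(-PX/3+\Sigma_L),\nonumber\\
N_L&=&4\pi X^2(\rho_bX/3-\partial_\mu\Sigma_L),\qquad E_L=\Omega_L+\mu_LN_L ,
\label{thermo}
\end{eqnarray}
where $\partial_\mu$ is taken at fixed $u$ and $\epsilon$. The $u$-gradients of $\Sigma_L$ and $\partial_\mu\Sigma_L$ are bounded in $H^0_\alpha$, and moving the cutoff changes only terms of degree at least three. By Eq.~(\ref{step}), the analytic functions $\epsilon^3N_L$ and $\epsilon^3E_L$ change by $O(e^{-3\alpha L})$ when $L\to L+1$.

\subsection{Liquid drop series}
\label{sub:series}

By Eq.~(\ref{close}), $x=(4\pi\rho_0/3N_L)^{1/3}=\epsilon[1+O(1/L)]$. Rouch\'e's theorem allows us to invert this relation for $|x|\le\beta/L$, where $\beta=1-2\delta$. On this disc ${\cal E}_L(x)=E_L/N_L$ is analytic and uniformly bounded.

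Fix a large $L_0$. Put $\Delta_{L_0}={\cal E}_{L_0}$, and $\Delta_l={\cal E}_l-{\cal E}_{l-1}$ for $l>L_0$. Then $|\Delta_l|\le Ce^{-3\alpha l}$ for $|x|\le\beta/l$. We convert these exponentially small differences into factorial bounds, following the idea of the Ramis-Sibuya theorem \cite{Bal}.

By Cauchy's inequality, the Taylor coefficients of $\Delta_l$ obey
\[
|\Delta_{l,n}|\le Ce^{-3\alpha l}(l/\beta)^n .
\]
Define $a_n=\sum_l\Delta_{l,n}$. Since $(l/\beta)^n\le n!\,\gamma^{-n}e^{\gamma l/\beta}$ and $\gamma/\beta<3\alpha$, we have $|a_n|\le Cn!\,\gamma^{-n}$.

From now on we take
\begin{equation}
x=1/R,\qquad(1-4\delta)R\le L\le(1-3\delta)R ,
\label{window}
\end{equation}
so that $N_L=N$ and $X=R+O(1)$. Let $M$ be the integer part of $\gamma R$, and put $t=l/\beta R$.

For $l\le L$, $t$ is bounded away from 1 from below, and the Taylor remainder of $\Delta_l$ after order $M$ is at most $Ce^{-3\alpha l}t^M$. For $l>L$, its Taylor polynomial is at most $CMe^{-3\alpha l}(1+t^M)$. We use $t^M\le e^{M(t-1)}\le e^{\gamma l/\beta-M}$ and sum over $l$. With Eq.~(\ref{choice}) this gives
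\begin{equation}
\Big|{\cal E}_L-\sum_{n\le M}a_nR^{-n}\Big|\le CM(e^{-M}+e^{-3\alpha L})=\tilde O(e^{-\gamma R}).
\label{gevrey}
\end{equation}
For fixed $M$ the same estimates give a remainder $O(R^{-M-1})$. They apply equally to $\mu_L$.

Finally, $P=\rho_0(\mu_L-\mu_0)+O(R^{-2})$ and $\Sigma_L=\sigma+O(1/R)$. Equation (\ref{thermo}) gives
\begin{equation}
E_L=\mu_0N+4\pi\sigma R^2+O(R),
\label{lead}
\end{equation}
which identifies $a_0$ and $a_1$.

\subsection{Solution of the Hartree equation}

With $u=u_L$, the function (\ref{ansatz}) is in general singular at $r=0$. We subtract the mirror image $\tilde u(z)=u(-2X-z)$ and define
\begin{equation}
\Phi_*=\Phi_b(\mu_L)\theta+\frac Xr\,v,\qquad v=u-\tilde u .
\label{trial}
\end{equation}
Since $v$ is odd in $r$, $\Phi_*$ is regular. For $r>0$,
\begin{equation}
|u|\le Ce^{-\alpha|z|},\qquad|\tilde u|\le Ce^{-\alpha(2X+z)},
\label{bounds}
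\end{equation}
and the same bounds hold for three derivatives. In particular $Xv/r=\tilde O(e^{-\alpha X})$ for bounded $r$. By Eq.~(\ref{proj}), the expansion (\ref{sigma}) holds for $v$, provided that the integrals are restricted to $r>0$ and ${\cal A}(v)$ is evaluated in three dimensions. We mark this restriction by a subscript $+$.

Equation (\ref{cut}) gives $\Lambda u=0$ for $z<-L$, and hence ${\cal L}\tilde u=0$ for $-X<z<-z_0$. It also gives
\[
(r/X)\,G_{\mu_L}[\Phi_*]=-{\cal L}\tilde u+{\textstyle\frac12}\big[{\cal A}'(v)-\eta{\cal A}'(\eta u)\big].
\]
Every term in the bracket has at least two factors $u$ or $\tilde u$. It either contains $\tilde u$ or is supported in $|z|\ge L-C$. Therefore
\begin{equation}
\|G_{\mu_L}[\Phi_*]\|_{L^2}=\tilde O(e^{-2\alpha L}),\qquad
\int\! d{\bf r}\,\Phi_*^2=N+\tilde O(e^{-2\alpha L}).
\label{resid}
\end{equation}
To obtain the second estimate, differentiate Eq.~(\ref{sigma}) with respect to $\mu$ at fixed $v$. The left side gives $-\int\Phi_*^2$, plus a term linear in $G_{\mu_L}[\Phi_*]$. By Eq.~(\ref{bounds}), the right side gives $-N_L+\tilde O(e^{-2\alpha L})$.

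To correct $\Phi_*$ into an exact solution we need a lower bound on the linearization ${\cal H}=-\nabla^2+K$ of $G_{\mu_L}$ at $\Phi_*$. The kernel $K$ is symmetric, has range $d$, and has uniformly bounded total variation in each variable. Parentheses denote the three-dimensional scalar product, and $\phi$ is spherical. Let $\psi$ be $d\Phi_*/dr$, normalized in $L^2$.

First we bound ${\cal H}$ on the orthogonal complement of $\psi$. Split $\phi$ with a quadratic partition of unity varying over $X/3<r<2X/3$. The localization error is $O(X^{-2})\|\phi\|^2$. On the inner piece ${\cal H}$ is the strictly positive bulk operator, up to $o(1)$. On the outer piece $r{\cal H}r^{-1}={\cal L}_s+o(1)$. By (ii) and Sect.~\ref{sub:flat}, ${\cal L}_s$ has a gap above its zero mode, and $r\psi$ converges in $L^2$ to a multiple of that mode. Since $K$ is bounded, we obtain
\begin{equation}
(\phi,{\cal H}\phi)\ge C'\|\phi\|_{H^1}^2\qquad{\rm for}\ \phi\perp\psi .
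\label{gap}
\end{equation}

Next we bound ${\cal H}\psi$. With ${\bf n}={\bf r}/r$ one has the identity
\begin{eqnarray*}
\sum_i(n_i\phi,{\cal H}n_i\psi)&=&(\phi,{\cal H}\psi)+2\int\! d{\bf r}\,\frac{\phi\psi}{r^2}\\
&&-\frac12\int\! d{\bf r}\,d{\bf r}'\,|{\bf n}-{\bf n}'|^2\phi(r)K({\bf r},{\bf r}')\psi(r').
\end{eqnarray*}
Translation invariance gives ${\cal H}\partial_i\Phi_*=\partial_iG_{\mu_L}[\Phi_*]$. After an integration by parts and Hardy's inequality, the left side is thus $\tilde O(e^{-2\alpha L})\|\phi\|_{H^1}$. On the right, $|{\bf n}-{\bf n}'|\le\min(2,2d/r)$, and $\psi$ is exponentially small for $r<X/2$. Hence
\begin{equation}
|(\phi,{\cal H}\psi)|\le CX^{-2}\|\phi\|_{H^1}.
\label{soft}
\end{equation}

Now let $\phi=t\psi+\phi_\perp$ conserve the particle number, $(\Phi_*,\phi)=0$. Since $|(\Phi_*,\psi)|\ge C'X$ and $\|\Phi_*\|\le CX^{3/2}$, we have $|t|\le CX^{1/2}\|\phi_\perp\|$. Equations (\ref{gap}) and (\ref{soft}) then give
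\begin{equation}
(\phi,{\cal H}\phi)\ge C'X^{-1}\|\phi\|_{H^1}^2\qquad{\rm for}\ \phi\perp\Phi_* .
\label{coer}
\end{equation}

Consider the Hartree equation together with the normalization condition, as a map from spherical $H^2\times{\bf R}$ to $L^2\times{\bf R}$. By Eq.~(\ref{coer}), the inverse of its linearization is bounded by a power of $R$. So are its second derivatives, because $H^2\subset L^\infty$. The residual (\ref{resid}) is exponentially small. The contraction principle yields an exact solution $(\Phi,\mu)$ with $N$ particles, and
\begin{equation}
\|\Phi-\Phi_*\|_{H^2}+|\mu-\mu_L|=\tilde O(e^{-2\alpha L}).
\label{exact}
\end{equation}

This solution is unique in a ball whose radius is an inverse power of $R$. Consecutive values of $L$ give exponentially close functions $\Phi_*$, so it does not depend on the choice made in Eq.~(\ref{window}). It is differentiable in $N$, with $dE/dN=\mu$. The bound (\ref{coer}) persists at $\Phi$, which is thus a strict local minimum in spherical $H^2$ at fixed $N$. It is positive up to any fixed $z$, being uniformly close to $\Phi_s$. Further out $U-\mu>0$, and positivity follows from the maximum principle.

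The first variation at $\Phi_*$ and the correction (\ref{exact}) are both $\tilde O(e^{-2\alpha L})$. Consequently
\begin{equation}
E(N)-\mu_LN=\Omega_{\mu_L}[\Phi_*]+\tilde O(e^{-4\alpha L}).
\label{second}
\end{equation}

\subsection{Reflection at the centre}

It remains to evaluate $\Sigma(v)$. From Eq.~(\ref{bounds}),
\[
{\cal A}(v)={\cal A}(\eta u)-\langle\tilde u,\eta{\cal A}'(\eta u)\rangle+\tilde O(e^{-3\alpha L}).
\]
Indeed, inserting $\eta$ changes only terms with three or more factors located at $|z|\ge L-C$. The terms with two or more factors $\tilde u$ are $\tilde O(e^{-3\alpha X})$.

For the quadratic part we use ${\cal L}u=0$ for $z<-L$ and ${\cal L}\tilde u=0$ for $-X<z<-z_0$. This gives
\begin{eqnarray*}
\langle v,{\cal L}v\rangle_+&=&\langle u,{\cal L}u\rangle-2\langle\tilde u,{\cal L}u\rangle-W+O(e^{-4\alpha X}),\\
W&=&\langle u,{\cal L}\tilde u\rangle_+-\langle{\cal L}u,\tilde u\rangle_+ .
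\end{eqnarray*}
Apart from $W$, the terms of $\Sigma(v)$ linear in $\tilde u$ add up to $-2\langle\tilde u,\,s+{\cal L}u+\frac12\eta{\cal A}'(\eta u)\rangle$. This vanishes by Eq.~(\ref{cut}). Equations (\ref{thermo}) and (\ref{second}) now give
\begin{equation}
E(N)=E_L-4\pi X^2W+\tilde O(e^{-3\alpha L}).
\label{EW}
\end{equation}

Since ${\cal L}$ is symmetric and has finite range, $W$ is a boundary term. It is a continuous bilinear form in the restrictions of $u$ and $\tilde u$ to $|r|\le d$, in the $C^1$ norm, and there ${\cal L}=\Lambda$. Its value on the pair $e^{-ikr}$, $e^{ik'r}$ is
\begin{equation}
[\Lambda(k')-\Lambda(k)]\int_0^\infty\! dr\,e^{i(k'-k)r}=i\,\frac{\Lambda(k')-\Lambda(k)}{k'-k}.
\end{equation}
This holds for ${\rm Im}\,k'>{\rm Im}\,k$, and the right side gives the value for all $k,k'$ by analyticity. It vanishes for two distinct zeros of $\Lambda$, and equals $i\Lambda'(k_j)$ for $k=k'=k_j$.

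By Eq.~(\ref{cut}), the expansion (\ref{tail}) applies to $u_L$, uniformly in $L$. Inserting it in $W$ and using Eq.~(\ref{gevrey}), we find
\begin{equation}
E(N)=\tilde E(N)+\sum_jT_j+O(e^{-\gamma'R}),\qquad
T_j=-4\pi iX^2\Lambda'(k_j)A_j^2e^{2ik_jX},
\label{T}
\end{equation}
for any $\gamma'$ between $2\kappa$ and $\min(\gamma,\kappa+\kappa_1)$. In $T_j$, the symbol $\Lambda$ and its zeros are taken at $\mu_L$. For $z<0$, the function $h$ of Eq.~(\ref{tail}) differs from its planar value by at most $C(1+|z|)e^{2\alpha z}/L$. For $z>0$ the difference is $O(e^{-\alpha z}/L)$. Thus $A_j=\sqrt{\rho_0}\,b_j/2+O(1/L)$ on the whole complex disc.

We still have to express $k_j(\mu_L)X$ through $R$. By Sect.~\ref{sub:series} and Eq.~(\ref{exact}), $\mu$ has an expansion in $1/R$. Integrating $dE/dN=\mu$ and comparing with Eq.~(\ref{lead}) gives Laplace's law, $\mu=\mu_0+2\sigma/\rho_0R+O(R^{-2})$. Since $D(0)=\rho_b\,d\mu/d\rho_b$, it follows that $\rho_b/\rho_0=1+\lambda/R+O(R^{-2})$. Our choice of the equimolar plane, with Eqs.~(\ref{close}) and (\ref{resid}), gives $N=4\pi\rho_bX^3/3+O(R)$. Hence $X=R-\lambda/3+O(1/R)$, and
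\begin{equation}
A_je^{ik_j(\mu_L)X}={\textstyle\frac12}\sqrt{\rho_0}\,Z_j+O(R^{-1}e^{-\kappa R}).
\label{AZ}
\end{equation}
With $\Lambda=2D$, Eq.~(\ref{T}) becomes Eq.~(\ref{resE}).

For the evaporation energy we use Eq.~(\ref{T}) with the same $L$ at $N$ and $N-1$. The quantities $\mu_L$, $A_j$ and $X/R$ are analytic for $|x|\le\beta/L$, and constant there up to $O(1/L)$. By Cauchy's inequality their $R$-derivatives are $O(R^{-2})$. Thus $dT_j/dR=2ik_jT_j+O(Re^{-2\kappa R})$. Since $dN/dR=4\pi\rho_0R^2$, Eq.~(\ref{resS}) follows.

Lastly, Eqs.~(\ref{trial}) and (\ref{exact}) give
\[
\Phi(0)=\Phi_b(\mu)+2Xu'(-X)+\tilde O(e^{-2\alpha L}),
\]
where $2\alpha L>4\kappa R/3$. Equations (\ref{tail}) and (\ref{AZ}) then yield Eq.~(\ref{resrho}). This completes the proof.

\subsection{Results}

\subsubsection{Shell structure}

Suppose that the leading zeros form one pair, $k=q+i\kappa$ and $-k^*$, with $q>0$ and $b\neq0$. To leading order the deviations (\ref{resrho}) and (\ref{resS}) are
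\begin{equation}
\frac{\delta\rho(0)}{\rho_0}=4R\,{\rm Im}(kZ),\qquad
\delta S=-2\,{\rm Re}\big[kD'(k)Z^2\big].
\label{pair}
\end{equation}
The factor $R$ in the density comes from the focusing of the ripples at the centre. This agrees with the observation \cite{Cas,OT} that they are stronger in droplets than at the free surface. The energy contains no term linear in $Z$. A ripple affects the energy only after travelling to the centre and back, which doubles both its phase and its damping.

The deviation $\delta S$ changes sign infinitely often. With $R=r_0N^{1/3}$, its period in particle number is asymptotically
\begin{equation}
\Delta N=\frac{3\pi}{qr_0}\,N^{2/3},
\end{equation}
and the period of the central density is $2\Delta N$. These expressions replace the $N^{1/3}$ growth of the period stated in Refs.~\cite{Cas,OT}.

Eliminating $|Z|$ from Eq.~(\ref{pair}) gives a relation between the two envelopes,
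\begin{equation}
|\delta S|_{\rm env}=\frac{|D'(k)|}{8|k|R^2}\,\left|\frac{\delta\rho(0)}{\rho_0}\right|^2_{\rm env}.
\label{universal}
\end{equation}
No property of the surface appears in it. The static response function alone converts the density modulation into a shell energy.

The theorem also shows that $E/N$ has an expansion in pure powers of $N^{-1/3}$, without logarithms. In particular
\begin{equation}
S(N+1)-S(N)=\frac{\sigma}{2\pi\rho_0^2R^4}+O(R^{-5}).
\end{equation}
For $\sigma>0$ the evaporation energy of these droplets is therefore strictly increasing at all large $N$, and no large size is magic.

\subsubsection{Orders of magnitude for helium}

The following estimate is only indicative and is not part of the proof. Evaluating by hand the bulk expression of Ref.~\cite{OT}, Eq.~(11), gives $D\simeq8.5$, $4.35$ and $5.5$~K at wave numbers $1.64$, $1.92$ and $2.19$~\AA$^{-1}$. A cutoff at 10~\AA\ changes these values by about $0.01$~K. The parabola through the three points vanishes at $k\simeq(2.0+0.34\,i)$~\AA$^{-1}$, where $|D'|\simeq24$~K\,\AA. The imaginary part is well below $\kappa_v=1.09$~\AA$^{-1}$.

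If this pair is the leading one, then $r_0=2.22$~\AA\ gives $\Delta N\simeq2.1N^{2/3}$, and $\delta S$ falls by a factor of about three per period. Equation (\ref{universal}) becomes
\[
|\delta S|_{\rm env}\simeq0.3\,{\rm K}\times N^{-2/3}\,|\delta\rho(0)/\rho_0|^2_{\rm env}.
\]
Extrapolated to $N=40$, a 20\% modulation of the central density would correspond to about 1~mK. This suggests why visible density structure \cite{Chi} can coexist with smooth Monte Carlo energies \cite{Mel,Gua}. It also shows that the residual of a fit with a few liquid drop terms need not measure the shell energy.

\section{Conclusions}

We have obtained the period, damping, amplitude and phase of the shell corrections of large spherical Bose droplets from properties of the bulk liquid and of its planar surface. The evaporation energy oscillates twice as fast as the central density, and the two amplitudes are tied by Eq.~(\ref{universal}).

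The result is asymptotic in $N$, and concerns spherical local minima of a density functional. We have not proved global minimality. For the Orsay-Trento parameters, assumptions (i)--(iii) and $b\ne0$ are consistent with the published response function and surface profile, but we have not verified them rigorously. The proof also requires a finite range. An uncut van der Waals tail adds a logarithmic term to the smooth energy \cite{Blo}. We expect the oscillating terms to keep their form in that case, but this remains to be proved.

\appendix
\section{A model with nonzero shell corrections}

We take $\hbar^2/2m=1$ and the correlation energy
\begin{equation}
\int\! d{\bf r}\,\big[\rho^3-2\rho^2+{\textstyle\frac12}\rho\,(w*\rho)\big].
\end{equation}
The weight is $w(r)=-\bar w'(r)/2\pi r$, where $\bar w(z)=-(5g/2\ell)\cos z$ for $|z|<\ell$ and $\bar w=0$ otherwise. We fix a small $g>0$ and then take $\ell$ to be a large multiple of $2\pi$. We show that (i)--(iii) hold, with a single oscillatory pair and $b\ne0$.

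{\em Bulk.} Since $\int\bar w=0$, we have $\rho_0=1$, $\mu_0=-1$ and $\kappa_v=1$. With $j_0(\xi)=\sin\xi/\xi$,
\[
\Lambda(k)=k^2+4-5g\big[j_0(\ell(k-1))+j_0(\ell(k+1))\big],
\]
which is positive on the real axis. Define $\tau>0$ by $g\sinh\tau=\tau$. The zeros with $0\le{\rm Im}\,k\le2\tau/\ell$ lie within $O(1/\ell)$ of $\pm1$, and $\Lambda(1+\xi/\ell)\to5[1-gj_0(\xi)]$ locally uniformly.

Now $|j_0(\xi)|\le\sinh({\rm Im}\,\xi)/{\rm Im}\,\xi$, with equality only for imaginary $\xi$. The unique lowest zero of the limit is therefore the simple zero $i\tau$. By Hurwitz's theorem the leading zeros are the simple pair $k=1+[i\tau+o(1)]/\ell$ and $-k^*$. This proves (i) and (iii).

{\em Surface.} For $g=0$ the profile is $\Phi_1=(1+e^{2z})^{-1/2}$. Its derivative has no node, so the linearization has a simple lowest eigenvalue at zero, followed by a gap. The corresponding operator (\ref{border}) has a uniformly bounded inverse for $|c|\le1/2$.

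Take $c=2\tau/3\ell$. Convolution with $\bar w$ has norm at most $Cge^{2\tau/3}$ on $H^m_c$. This is small for small $g$, since $ge^\tau\sim2\tau$. Integration by parts gives the residual of $\Phi_1$:
\begin{equation}
\Phi_1\,(\bar w*\Phi_1^2)=\frac{5C_0}{\ell}\,{\bf 1}_{(-\ell,0)}(z)\sin z+O(1/\ell),\qquad
C_0=\frac{\pi g}{4\sinh(\pi/2)},
\label{force}
\end{equation}
where the error is measured in $H^0_c$. The full residual is $O(\ell^{-1/2})$ in $H^2_c$.

The contraction principle gives a planar solution $(\Phi_s,\mu)$ within $O(\ell^{-1/2})$ of $(\Phi_1,\mu_0)$. Translating it by $t$ changes the stationary functional $\Sigma$ by $-Pt$, so $P=0$ and $\mu=\mu_0$. Positivity follows as in the text. The linearization changes by $O(g)+o(1)$ in norm. It thus has a single eigenvalue below the gap, which must belong to the zero mode $\Phi_s'$. This proves (ii).

{\em Amplitude.} Put $\phi=\Phi_s-\Phi_1$ and $\zeta=-z/\ell$, and let $Qy(\zeta)=\frac12\int_{\zeta-1}^{\zeta+1}y$. Let $y$ vanish for $\zeta<0$ and solve
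\[
y-gQy={\bf 1}_{(0,1)}\qquad{\rm for}\ \zeta>0 .
\]
The Neumann series converges in $L^2$ with weight $e^{2\tau\zeta/3}$, and shows that $y\ge0$. On the whole line define $F=y-gQy$. This function equals 1 on $(0,1)$, is nonpositive on $(-1,0)$, and vanishes elsewhere.

Approximate $y$ in the weighted norm by a smooth $y_*$ with compact support in $\zeta>0$, and set $\phi_*=-(C_0/\ell)\,y_*(\zeta)\sin z$. The linearization of the full equation at $\Phi_1$ maps $\phi_*$ to
\[
-(5C_0/\ell)\,{\bf 1}_{\zeta>0}\,(y_*-gQy_*)\sin z+O(1/\ell)
\]
in $H^0_c$. It maps $\phi$ to minus the residual (\ref{force}), up to nonlinear terms of norm $O(1/\ell)$. We apply the bounded inverse to $\phi-\phi_*$, and let first $\ell\to\infty$ and then $y_*\to y$. The result is
\begin{equation}
h=\Lambda\phi=-(5C_0/\ell)\,F(\zeta)\sin z+o(\ell^{-1/2})\qquad{\rm in}\ H^0_c .
\label{hlim}
\end{equation}

Since $\Phi_1-1$ decays like $e^{2z}$, Eq.~(\ref{tail}) shows that $b$ is a nonzero multiple of $\hat h(k)$. For $z<-2\ell$, $h$ consists of terms at least quadratic in $\phi$ and of terms $O(e^{-2(|z|-\ell)})$. As $\kappa<2c$, this region contributes $O(1/\ell)$ to $\hat h(k)$. On $z>-2\ell$ the function $e^{ikz}$ has $L^2$ norm $O(\ell^{1/2})$. Equation (\ref{hlim}) therefore gives
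\[
\hat h(k)\to-\frac{5iC_0}{2}\int\! d\zeta\,F(\zeta)e^{\tau\zeta}.
\]
By the definition of $\tau$, $\int Fe^{-\tau\zeta}d\zeta=(1-g\sinh\tau/\tau)\int ye^{-\tau\zeta}d\zeta=0$. Hence
\[
\int\! d\zeta\,Fe^{\tau\zeta}=2\int\! d\zeta\,F\sinh\tau\zeta>0,
\]
because $F$ has the sign of $\zeta$ wherever it is nonzero. Thus $b\ne0$ for large $\ell$. For this functional the shell oscillations (\ref{pair}) hold without further assumptions.

\end{document}
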